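\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\STr}{\operatorname{STr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\SDet}{\operatorname{SDet}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\dodd}{\partial_{\rm odd}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof.} }
\begin{document}
\title{An Elementary Proof of the Color-Flavor Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The color-flavor transformation turns a Haar average over $\mathrm{O}(N)$, $\mathrm{Sp}(N)$ or $\mathrm{U}(N)$ into an integral over a supermatrix. We prove it for the three groups at once, in the whole stable range formulated by Zirnbauer. The Haar average is characterized by a Laplace equation. One integration by parts, done when the exponent of the superdeterminant is large, gives the corresponding equation for the supermatrix integral. An explicit substitution then continues the result to the required exponent. No representation theory of Lie superalgebras or noncompact groups is used. In the new variables the identity persists below the stable range: with equally many bosons and fermions, it holds for every $N$.
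\end{abstract}

\section{Introduction}

Network models, quantum graphs and kicked rotors have a unitary time-evolution operator, and their disorder is naturally described by the Haar measure of a compact group. Once their Green's functions are written as Gaussian integrals over commuting and anti-commuting fields, one has to average the exponential of a linear function of a group element. Zirnbauer's color-flavor (CF) transformation \cite{Z96} replaces that average by an integral over a supermatrix which couples only to invariants of the group.

The smallest example already shows how our proof works. For two vectors $\psi, \bar\psi \in \mathbb{C}^N$ and $N \geq 3$, the transformation reads
\begin{equation}
    \int_{\mathrm{O}(N)} \!\! dg \; \mathrm{e}^{\bar\psi \cdot g \psi} = \mathrm{const} \int_{|z|<1} \!\! d^2 z \; h^{s} E , \qquad E = \mathrm{e}^{(z\, \bar\psi \cdot \bar\psi + \bar{z}\, \psi \cdot \psi)/2} ,
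\end{equation}
with $h = 1 - |z|^2$ and $s = N/2 - 2$. As a function of $\bar\psi$, the left side is the rotation-invariant solution of $\Delta F = (\psi \cdot \psi) F$ with $F(0) = 1$. The right side should solve the same equation, because
\begin{equation}
    h^s (\Delta - \psi \cdot \psi) E = 2\, \partial_z ( z^2 h^s E ) - 2\, \partial_{\bar z} ( h^s E )
\end{equation}
is a total derivative. This algebra survives the addition of further bosonic and fermionic flavors. The difficulty is in the analysis. Grassmann integration makes the weight more singular at the boundary of the bosonic domain. It spoils absolute convergence at infinity in the fermionic domain. It also destroys positivity, so that the normalization integral might vanish.

The original derivation \cite{Z96} used generalized coherent states. The purely bosonic and purely fermionic cases were studied further by Fyodorov and Khoruzhenko \cite{FK} and by Wei and Khoruzhenko \cite{WK}, and a derivation for a single color from the invariance of the measure is given in \cite[App.\ A]{AGHM}. Reproducing kernels on superdomains with no compact sector were constructed in \cite{BKLR}. The closest work to ours is \cite{Z21}. There Zirnbauer showed that the supersymmetric formula can fail for small $N$, and he formulated the ``stable range'' in which it holds. His proof, given for $\mathrm{O}(N)$, combines Howe duality and Schur's Lemma for an orthosymplectic Lie superalgebra with the metaplectic representation and the $L^2$-criterion for holomorphic discrete series. That criterion is applied in a different parametrization. The return to the coordinates of the formula is announced in \cite[Sect.\ 5]{Z21}, but it is not written out there.

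Our purpose is to give a direct proof, with convergence and normalization included. The main new step is a substitution which factorizes the superdeterminant. Convergence then follows from a single estimate, which expresses the Pauli principle. Apart from the rules of Berezin calculus, we quote two classical results: the first fundamental theorem of invariant theory \cite{Weyl} and the Jacobian of the singular value decomposition \cite{Hua}. As a by-product, we obtain the transformation in a larger range of $N$. For $\mathrm{U}(N)$ this is the range announced without proof in \cite{Z98}.

Several of our ideas have a history. The Laplace equation is the Schwinger-Dyson equation for the one-link integral of lattice gauge theory \cite{BG}. The vector field in our integration by parts is one of the Killing fields of \cite[Sects.\ 3.4, 3.5]{Z21}; we redo the short computation. Continuation in an exponent goes back to Riesz \cite{Riesz}, and Riesz distributions were applied to superbosonization in \cite{AS}. The trade-off between nilpotent substitutions and boundary terms is the subject of \cite{Rothstein}.

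The paper is arranged as follows. Section \ref{sect:what} states the transformation in a notation common to all types. Section \ref{sect:algebra} reduces it to a question of analytic continuation. Section \ref{sect:case}, which is not needed for the proof, looks at that question for $2 \times 2$ supermatrices. Section \ref{sect:range} settles it in general.

\section{What is to be proved?}\label{sect:what}

Let $N \geq 1$ be the number of colors (even for type $C$). The three types differ by the following data:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
type & $U$ & $\kappa$ & $\epsilon$ & $\omega$ & $N_\ast(k)$ \\ \hline
$BD$ & $\mathrm{O}(N)$ & $1/2$ & $+1$ & $1$ & $2k+1$ \\
$C$ & $\mathrm{Sp}(N)$ & $1/2$ & $-1$ & $1/2$ & $2k-2$ \\
$A$ & $\mathrm{U}(N)$ & $1$ & $0$ & $1$ & $2k$
\end{tabular}
\end{center}
For types $BD$ and $C$, the group $U$ consists of the unitary matrices with $g^T J g = J$. Here $J = \epsilon J^T$ is real orthogonal, and $J = 1$ for type $BD$. The symbol $T$ always means the plain transpose, and $dg$ is the Haar probability measure on $U$.

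i.\ There are $n = n_0 + n_1$ flavors $\mu$. The first $n_0$ have parity $|\mu| = 0$ and the others have $|\mu| = 1$. We put $\sigma = \mathrm{diag}\big((-1)^{|\mu|}\big)$ and
\begin{equation}\label{eq:sN}
    d_0 = 2\kappa n_0 , \qquad d_1 = 2\kappa n_1 , \qquad s_N = \kappa N - d_0 + d_1 - \epsilon .
\end{equation}

ii.\ The \emph{sources} are two $N \times n$ matrices $\bar\psi, \varphi$ and two $n \times N$ matrices $\psi, \bar\varphi$. Their entries are complex or Grassmann variables according to the parity of the flavor index. (The bar is only a label.) For type $A$ the four matrices are independent. For types $BD$ and $C$ they are tied by
\begin{equation}\label{eq:tie}
    \bar\varphi = \bar\psi^T J , \qquad \varphi = J^{-1} \psi^T \sigma .
\end{equation}
The Haar average in question is
\begin{equation}\label{eq:Omega}
    \Omega = \int_U dg \, \exp \big( \kappa \Tr ( g^{-1} \bar\psi \psi + g\, \varphi \bar\varphi ) \big) .
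\end{equation}
Under (\ref{eq:tie}) the two terms in the exponent are equal.

iii.\ The integration variables are supermatrices of size $n_0 | n_1$,
\begin{equation}
    Z = \begin{pmatrix} X & \xi \\ \eta & Y \end{pmatrix} , \qquad
    \Zt = \begin{pmatrix} X^\dagger & \tilde\eta \\ \tilde\xi & -Y^\dagger \end{pmatrix} ,
\end{equation}
with complex blocks $X, Y$ and Grassmann blocks $\xi, \eta, \tilde\xi, \tilde\eta$. For types $BD$ and $C$ we impose
\begin{equation}\label{eq:exch}
    Z_{\mu\nu} = \epsilon\, (-1)^{|\mu||\nu| + |\mu| + |\nu|} Z_{\nu\mu} , \qquad
    \Zt_{\mu\nu} = \epsilon\, (-1)^{|\mu||\nu|} \Zt_{\nu\mu} ,
\end{equation}
or, in blocks,
\begin{equation}\label{eq:blocks}
    X^T = \epsilon X , \quad Y^T = - \epsilon Y , \quad \eta = - \epsilon\, \xi^T , \quad \tilde\eta = \epsilon\, \tilde\xi^T .
\end{equation}
Let $M_0$ be the set of such $X$ with $X^\dagger X < 1$, and let $M_1$ be the set of all such $Y$. Both carry Lebesgue measure.

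iv.\ Write $\dodd$ for the Berezin integral over the independent odd entries of $Z$ and $\Zt$. Define
\begin{gather}
    h = \SDet (1 - \Zt Z) , \qquad E = \exp \big( \kappa \Tr ( \bar\psi Z \bar\varphi + \varphi \Zt \psi ) \big) , \\
    I_s[F] = \int_{M_1} dY \int_{M_0} dX \; \dodd \, ( h^s F ) . \label{eq:Is}
\end{gather}

\head{Theorem 1.} \textit{Let $N \geq N_\ast(n_0)$ and $s = s_N$. For $F = 1$ and $F = E$, the inner integral in (\ref{eq:Is}) converges absolutely for every $Y$, and the result is absolutely integrable over $M_1$. Moreover $I_{s_N}[1] \neq 0$, and}
\begin{equation}\label{eq:CF}
    \Omega = I_{s_N}[E] \big/ I_{s_N}[1] .
\end{equation}

\head{Remark 1.} These are the three CF transformations of \cite[Sect.\ 2]{Z21}, with the ranges stated there: $N \geq 2n_0+1$, $N \geq 2n_0-2$ and $N \geq 2n_0$. We have merged the density $h^{-d_0+d_1-\epsilon}$ of the invariant measure with the weight $h^{\kappa N}$. For type $A$ we have absorbed a parity sign into $\varphi$; as in \cite{Z21}, the numbers of retarded and advanced flavors are equal.

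\head{Remark 2.} An order of integration has to be specified, because the integrand need not be absolutely integrable over $M_0 \times M_1$, even for large $N$. An example appears in Section \ref{sect:case}.

\section{Algebraic origin of the identity}\label{sect:algebra}

\subsection{A Laplace equation for the Haar average}

Introduce the matrices of left derivatives
\begin{equation}
    \partial_{\mu i} = \frac{\partial}{\partial \bar\psi_{i\mu}} , \qquad
    \partial^\prime_{i\nu} = (-1)^{|\nu|} \frac{\partial}{\partial \bar\varphi_{\nu i}} .
\end{equation}
For types $BD$ and $C$, the entries of $\bar\varphi$ are a second set of linear coordinates on the space of $\bar\psi$, and $\partial^\prime = J^{-1} \partial^T \sigma$. Let $W$ be a constant supermatrix with the same size and exchange symmetry as $\Zt$, and with auxiliary Grassmann parameters as its odd entries. Put
\begin{equation}
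    \cL_W = \kappa \Tr ( \partial^\prime W \partial - \varphi W \psi ) .
\end{equation}
For an even function $f$ of the sources, the chain rule gives
\begin{equation}\label{eq:chain}
    \mathrm{e}^{-f} \cL_W \, \mathrm{e}^f = \kappa \Tr \big( (\partial^\prime f) W (\partial f) - \varphi W \psi \big) + \kappa \Tr ( \partial^\prime W \partial ) f .
\end{equation}

\head{Fact 1.} \textit{$\Omega$ is the only entire function $F$ of the sources such that
\begin{itemize}
\item[(a)] $F = 1$ when $\bar\psi = \bar\varphi = 0$;
\item[(b)] $F$ is invariant under $(\bar\psi, \bar\varphi) \mapsto (v \bar\psi, \bar\varphi v^{-1})$ for all $v \in U$;
\item[(c)] $\cL_W F = 0$ for all $W$.
\end{itemize}}

\pf The function $\Omega$ satisfies (a), and it satisfies (b) by the invariance of $dg$. The exponent $f$ in (\ref{eq:Omega}) has $\partial f = \psi g^{-1}$ and $\partial^\prime f = g \varphi$, so (\ref{eq:chain}) gives (c).

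Suppose that two solutions differ. Take the component of their difference which has the lowest degree in the barred sources, expand it in the unbarred sources, and choose a nonzero coefficient $p$. This is a homogeneous polynomial in the barred sources. It has positive degree by (a) and is $U$-invariant by (b). The lowest-degree part of (c) says that $\Tr(\partial^\prime W \partial)\, p = 0$ for all $W$. Hence
\begin{equation}\label{eq:harm}
    \sum\nolimits_i \partial^\prime_{i\nu} \partial_{\mu i} \, p = 0 \quad \text{for all } \mu, \nu .
\end{equation}
(For types $BD$ and $C$, the symmetry of $W$ makes the terms $\mu\nu$ and $\nu\mu$ of the trace equal. Where it forces $W_{\mu\mu} = 0$, the operator in (\ref{eq:harm}) vanishes identically.)

The first fundamental theorem \cite{Weyl} states that the $U$-invariant tensors are spanned by the complete pairings of indices. The pairing is by $J$ for $\mathrm{O}(N)$ and $\mathrm{Sp}(N)$, and by the Kronecker delta between a vector and a covector for $\mathrm{U}(N)$. Our polynomials form an equivariant quotient of a tensor algebra, and invariants lift by averaging over $U$. Therefore $p = \sum (\bar\varphi \bar\psi)_{\nu\mu} \, p_{\nu\mu}$ with polynomials $p_{\nu\mu}$.

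Now use the positive definite Fock scalar product, in which multiplication by a variable is adjoint to differentiation by it. The adjoint of multiplication by $(\bar\varphi \bar\psi)_{\nu\mu}$ is, up to sign, the operator in (\ref{eq:harm}). It follows that $\langle p , p \rangle = 0$, a contradiction. \qed

\subsection{Integration by parts for large $s$}

Put
\begin{equation}
    h_0 = \Det (1 - X^\dagger X) , \qquad h_1 = \Det (1 + Y^\dagger Y) .
\end{equation}
From now on, $F$ stands for $1$ or $E$ times a polynomial in the entries of $Z$ and $\Zt$. Each Grassmann coefficient of $h^s F$ has the form $h_0^{s-c} h_1^{-s-c} P$. Here $c$ is a fixed integer, and $P$ is a polynomial in $s, Y, Y^\dagger$ whose coefficients are smooth in $X$ and entire in the sources. Since $h_0$ vanishes on $\partial M_0$ and $h_1 \geq 1 + \Vert Y \Vert^2$, we have the following.
\begin{quote}
$(\ast)$ For any given $k$ and all sufficiently large $\re s$, the function $h^s F$, extended by zero outside $M_0$, is of class $C^k$. It is integrable together with its derivatives up to order $k$, locally uniformly in the sources.
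\end{quote}
In this regime, total derivatives integrate to zero.

\head{Fact 2.} \textit{Suppose that $I_s[1]$, $I_s[E]$ and $I_s[\STr(WZ) E]$ continue from large $\re s$ to a right half-plane containing $s_N$, holomorphically in $s$ and the sources. Denote the continuation by $\widehat{I}_s$. If $\widehat{I}_{s_N}[1] \neq 0$, then $\Omega = \widehat{I}_{s_N}[E] \big/ \widehat{I}_{s_N}[1]$.}

\pf Consider the even derivation $\delta$ given by
\begin{equation}
    \delta Z = Z W Z , \qquad \delta \Zt = - W ,
\end{equation}
which respects (\ref{eq:exch}). We need three formulas.

First, $f = \kappa \Tr (\bar\psi Z \bar\varphi)$ has $\partial f = Z \bar\varphi$ and $\partial^\prime f = \bar\psi Z$. (For types $BD$ and $C$, the two factors $\bar\psi$ contribute equally and cancel $\kappa = 1/2$.) So (\ref{eq:chain}) gives
\begin{equation}\label{eq:LE}
    \cL_W E = \delta E + \kappa N \STr (WZ) \, E .
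\end{equation}
Second, from $\delta (1 - \Zt Z) = (1 - \Zt Z) W Z$ we get
\begin{equation}\label{eq:dh}
    \delta h = \STr (WZ) \, h .
\end{equation}
Third, we compute the divergence $\operatorname{div} \delta = \sum_z (-1)^{|z|} \partial (\delta z) / \partial z$, where $z$ runs over the independent coordinates. The coordinate $Z_{\mu\nu}$ contributes
\begin{equation*}
    (-1)^{|\mu|+|\nu|} \big( (ZW)_{\mu\mu} + (WZ)_{\nu\nu} \big) .
\end{equation*}
The sum over all pairs $\mu, \nu$ is $2 (n_0 - n_1) \STr (WZ)$, which settles type $A$. For types $BD$ and $C$ we have $(ZW)_{\mu\mu} = (WZ)_{\mu\mu}$. An off-diagonal pair then counts with weight $1/2$, and a diagonal pair with weight $(1 + \epsilon (-1)^{|\mu|})/2$. Thus, for every type,
\begin{equation}\label{eq:div}
    \operatorname{div} \delta = (d_0 - d_1 + \epsilon) \STr (WZ) .
\end{equation}

Let $\re s$ be large. The expression $\delta (h^s E) + (\operatorname{div} \delta)\, h^s E$ is a sum of total derivatives, so its integral vanishes by $(\ast)$. Inserting (\ref{eq:LE})--(\ref{eq:div}) and the definition (\ref{eq:sN}) of $s_N$, we obtain
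\begin{equation}\label{eq:ward}
    \cL_W \, I_s[E] = (s_N - s) \, I_s[ \STr (WZ) E ] .
\end{equation}
Next, $I_s$ is invariant under $(Z, \Zt) \mapsto (\mathrm{e}^{\mathrm{i}\theta} Z , \mathrm{e}^{-\mathrm{i}\theta} \Zt)$. Averaging over $\theta$ shows that $I_s[E] = I_s[1]$ when $\bar\psi = \bar\varphi = 0$. Finally, $I_s[E]$ inherits property (b) from $E$.

These three statements continue analytically to $s = s_N$, where the right side of (\ref{eq:ward}) is zero. Fact 1 now applies to $\widehat{I}_{s_N}[E] / \widehat{I}_{s_N}[1]$. \qed

\section{Case study: one boson and one fermion (type $A$)}\label{sect:case}

Take type $A$ with $n_0 = n_1 = 1$, so that $s_N = N$. Put $t_0 = |X|^2$ and $t_1 = |Y|^2$. Direct expansion, as in \cite[Sect.\ 4.1]{Z21}, gives
\begin{equation}\label{eq:case}
    \dodd \, h^s = \frac{s (1-t_0)^{s-1} (1 - t_1) + s(s-1) (1-t_0)^{s-2} (1 + t_0 t_1)}{(1+t_1)^{s+2}} .
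\end{equation}
One of the Grassmann coefficients of $E$, at vanishing commuting sources, is $\pm t_1^N$. For $s = N \geq 2$, its product with (\ref{eq:case}) behaves for large $t_1$ as
\begin{equation*}
    \pm N (1-t_0)^{N-2} (N t_0 - 1) / t_1 .
\end{equation*}
This is not absolutely integrable. However, the offending term has zero integral over $t_0$. Indeed,
\begin{equation}\label{eq:case2}
    \int_0^1 dt_0 \; \dodd \, h^s = \frac{s+1}{(1+t_1)^{s+2}} \qquad (\re s > 1) .
\end{equation}

The right side of (\ref{eq:case2}) is also regular at $s = 1$, where it equals $2 (1+t_1)^{-3}$. Setting $s = 1$ before integrating gives $(1-t_1)(1+t_1)^{-3}$ instead. The difference, $(1+t_1)^{-2}$, is the surface contribution that had to be added for $N = 1$ in \cite[Sect.\ 4.3]{Z21}.

Both observations suggest that we look for variables in which the integral over $M_0$ shows these cancellations from the start.

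\section{Range of validity}\label{sect:range}

Estimates of Grassmann-valued functions refer to all their coefficients. They are locally uniform in $s$ and in the commuting sources.

\subsection{Two tools}

For a complex square matrix $H$, let $\Pi(H)$ be the product of those singular values, counted with multiplicity, which exceed $1$.

\head{Fact 3} (Pauli bound). \textit{Let $\zeta$ and $\zeta^\prime$ be matrices of sizes $k \times m$ and $m \times k$, with bounded odd entries in a finite-dimensional Grassmann algebra. Let $H$ be a complex $m \times m$ matrix. For types $BD$ and $C$, assume that $\zeta^\prime = K \zeta^T K^\prime$ with unitary $K, K^\prime$, and that $HK$ is symmetric or skew. Then every monomial in the entries of $\zeta H \zeta^\prime$ is $O\big(\Pi(H)^{\kappa k}\big)$, uniformly in $H$.}

\pf Write $H = \sum \tau H_\tau$, where $\tau$ runs over the distinct nonzero singular values and $H_\tau$ is a partial isometry of rank $m_\tau$. We have $\zeta H_\tau \zeta^\prime = (\zeta H_\tau) H_\tau^\dagger (H_\tau \zeta^\prime)$. So the entries of this matrix are quadratic in the odd entries of $\zeta H_\tau$ and $H_\tau \zeta^\prime$, which span a space of dimension at most $2 k m_\tau$.

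For types $BD$ and $C$ this bound is halved. Indeed, with $S = HK$, interpolation expresses $H_\tau K$ as a linear combination of the matrices $S (S^\dagger S)^j$, which all have the symmetry of $S$. Hence $H_\tau \zeta^\prime = \pm (\zeta H_\tau K)^T K^\prime$, and its entries lie in the span of those of $\zeta H_\tau$.

In every case the dimension is at most $2 \kappa k m_\tau$. A product of more than $\kappa k m_\tau$ entries of $\zeta H_\tau \zeta^\prime$ therefore vanishes. When the monomial is expanded, each $\tau$ thus occurs to a power at most $\kappa k m_\tau$, and the remaining factors are bounded. \qed

\medskip
The second tool is classical \cite[Ch.\ III]{Hua}. Consider Lebesgue measure on the symmetric, general, or skew complex $m \times m$ matrices. The squares $t_j$ of the singular values have density proportional to
\begin{equation*}
    \prod_{i<j} |t_i - t_j| , \qquad \prod_{i<j} (t_i - t_j)^2 , \qquad \prod_{i<j} (t_i - t_j)^4 \prod_j t_j^{2e} ,
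\end{equation*}
respectively. In the skew case the singular values come in equal pairs, each counted once; the unpaired zero for odd $m$ is omitted, and $e \in \{0,1\}$ is the parity of $m$. The three densities have degree $m-1$, $2m-2$ and $2m-4$ in each $t_j$. Power counting gives
\begin{align}
    &\int_{M_0} dX \, h_0^{\,p} < \infty && \text{for } p > - \omega , \label{eq:hua0} \\
    &\int_{M_1} dY \, (1 + \Vert Y \Vert) \, h_1^{-p} < \infty && \text{for } p > d_1 - \epsilon - \tfrac14 . \label{eq:hua1}
\end{align}
From the table in Section \ref{sect:what} we also read off that
\begin{equation}\label{eq:ranges}
    s_N > d_1 - \omega \iff N \geq N_\ast(n_0) , \qquad
    s_N > - \omega \iff N \geq N_\ast(n_0 - n_1) .
\end{equation}

\subsection{Factorizing the superdeterminant}

Write $h = \SDet \left( \begin{smallmatrix} 1 & Z \\ \Zt & 1 \end{smallmatrix} \right)$ and sort the rows and columns by parity. This gives
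\begin{equation}\label{eq:schur}
    h = \frac{\Det (\cX - \Xi\, \cY^{-1} \Xi^\prime)}{\Det \cY} = \frac{\Det \cX}{\Det (\cY - \Xi^\prime \cX^{-1} \Xi)} ,
\end{equation}
where
\begin{equation*}
    \cX = \begin{pmatrix} 1 & X \\ X^\dagger & 1 \end{pmatrix} , \quad
    \cY = \begin{pmatrix} 1 & Y \\ -Y^\dagger & 1 \end{pmatrix} , \quad
    \Xi = \begin{pmatrix} 0 & \xi \\ \tilde\eta & 0 \end{pmatrix} , \quad
    \Xi^\prime = \begin{pmatrix} 0 & \eta \\ \tilde\xi & 0 \end{pmatrix} .
\end{equation*}
Note that $\Det \cX = h_0$ and $\Det \cY = h_1$. With $L = (1 + Y Y^\dagger)^{1/2}$ and $R = (1 + Y^\dagger Y)^{1/2}$, we have
\begin{equation*}
    \cY^{-1} = \begin{pmatrix} L^{-2} & - L^{-1} Y R^{-1} \\ R^{-1} Y^\dagger L^{-1} & R^{-2} \end{pmatrix} .
\end{equation*}
Keeping $Y$ fixed, we first rescale the odd variables:
\begin{equation}\label{eq:sub1}
    \xi = \alpha R , \quad \tilde\xi = R \tilde\alpha , \quad \eta = L \beta , \quad \tilde\eta = \tilde\beta L .
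\end{equation}
In terms of $\ell = (1 - \alpha \tilde\alpha)^{1/2}$ and $r = (1 - \tilde\beta \beta)^{1/2}$, the result is
\begin{equation*}
    \cX - \Xi\, \cY^{-1} \Xi^\prime = \begin{pmatrix} \ell^2 & X - \alpha Y^\dagger \beta \\ X^\dagger + \tilde\beta Y \tilde\alpha & r^2 \end{pmatrix} .
\end{equation*}
We then treat $X$ and $X^\dagger$ as independent arguments and substitute
\begin{equation}\label{eq:sub2}
    X \to \ell\, x\, r + \alpha Y^\dagger \beta , \qquad X^\dagger \to r\, x^\dagger \ell - \tilde\beta Y \tilde\alpha \qquad (x \in M_0) .
\end{equation}
This factorizes the superdeterminant:
\begin{equation}\label{eq:factor}
    h \to u \, \Det (1 - x^\dagger x) \, h_1^{-1} , \qquad u = \Det (1 - \alpha \tilde\alpha) \Det (1 - \tilde\beta \beta) .
\end{equation}
For types $BD$ and $C$ we have $L = R^T$. It follows that $\beta = -\epsilon \alpha^T$, $\tilde\beta = \epsilon \tilde\alpha^T$ and $r = \ell^T$, so the substitution respects (\ref{eq:blocks}).

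Let $\widehat{F}$ denote $F$ after the substitutions (\ref{eq:sub1}) and (\ref{eq:sub2}). When acting on such a function, $\dodd$ refers to $\alpha, \tilde\alpha, \beta, \tilde\beta$. Define
\begin{equation}\label{eq:Phi}
    \Phi_s[F](Y) = h_1^{-s-d_0} \int_{M_0} dx \; \Det^s (1 - x^\dagger x) \; \dodd \big( u^{s + \kappa(n_0+\epsilon)} \widehat{F} \,\big) .
\end{equation}
The last factor is bounded on $M_0$. By (\ref{eq:hua0}), $\Phi_s[F](Y)$ is therefore holomorphic for $\re s > -\omega$.

\head{Fact 4.} \textit{For every $Y$ and $\re s > d_1 - \omega$, the integral $\int_{M_0} dX \, \dodd (h^s F)$ converges absolutely and equals $\Phi_s[F](Y)$.}

\pf First let $\re s$ be large. The rescaling (\ref{eq:sub1}) has Berezinian $h_1^{-d_0}$, since each independent odd block contributes $h_1^{-n_0/2}$. The map (\ref{eq:sub2}) is affine and differs from the identity by nilpotent terms. Its Jacobian is $u^{\kappa(n_0+\epsilon)}$, because $x \mapsto \ell x r$ has determinant $(\Det \ell \Det r)^{n_0}$ for type $A$, and $(\Det \ell)^{n_0 + \epsilon}$ otherwise.

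For a sufficiently smooth function $f$ of compact support, the rule
\begin{equation*}
    \int f(y)\, dy = \Det A \int f(Ay + b)\, dy
\end{equation*}
holds when $A - 1$ and $b$ have even nilpotent entries. To see this, take the Taylor expansion of the ordinary rule in $A - 1$ and $b$. By $(\ast)$, the rule applies to $h^s F$. Together with (\ref{eq:factor}), it proves the claim for large $\re s$.

It remains to show that the original integral is holomorphic for $\re s > d_1 - \omega$. The second form of (\ref{eq:schur}) gives
\begin{equation*}
    h^s = h_0^s \, h_1^{-s} \Det^{-s} \big( 1 - \cY^{-1} \Xi^\prime \cX^{-1} \Xi \big) .
\end{equation*}
The last factor is a polynomial in $s$ and in the entries of $\Xi^\prime \cX^{-1} \Xi$. We apply Fact 3 with $H = \cX^{-1}$ and $k = 2n_1$. For types $BD$ and $C$ its hypothesis holds, since (\ref{eq:blocks}) gives
\begin{equation*}
    \Xi = K\, \Xi^{\prime\, T} K^\prime , \qquad K = \begin{pmatrix} 0 & \epsilon \\ 1 & 0 \end{pmatrix} , \quad K^\prime = \begin{pmatrix} 0 & -1 \\ \epsilon & 0 \end{pmatrix} ,
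\end{equation*}
and $(K^{-1} \cX)^T = \epsilon K^{-1} \cX$. The eigenvalues of $\cX$ are $1 \pm a_j$, where the $a_j$ are the singular values of $X$. Hence $\Pi(\cX^{-1}) \leq 2^{n_0} h_0^{-1}$, and $h^s F = O(h_0^{\re s - d_1})$. Now (\ref{eq:hua0}) gives absolute convergence and holomorphy, and the identity theorem completes the proof. \qed

\subsection{Convergence at infinity}

\noindent\textbf{Fact 5.} \textit{We have $\widehat{E} = O(h_1^{\kappa N})$, uniformly for $x \in M_0$ and $Y \in M_1$.}

\pf Split each source matrix into its commuting part (subscript $0$) and its anti-commuting part (subscript $1$). After the substitution,
\begin{align*}
    \bar\psi Z \bar\varphi &= \bar\psi_0\, \ell x r\, \bar\varphi_0 + \big( \bar\psi_1 ,\; \bar\psi_0 \alpha \big) \, H_+ \begin{pmatrix} \beta \bar\varphi_0 \\ \bar\varphi_1 \end{pmatrix} , \\
    \varphi \Zt \psi &= \varphi_0\, r x^\dagger \ell\, \psi_0 + \big( \varphi_0 \tilde\beta ,\; \varphi_1 \big) \, H_- \begin{pmatrix} \psi_1 \\ \tilde\alpha \psi_0 \end{pmatrix} ,
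    \qquad H_\pm = \begin{pmatrix} L & \pm Y \\ \pm Y^\dagger & R \end{pmatrix} .
\end{align*}
The first term in each line is bounded. The second has the form $\zeta H_\pm \zeta^\prime$ of Fact 3, with $k = N$. For types $BD$ and $C$, the relations (\ref{eq:tie}) and (\ref{eq:blocks}) give, in both lines,
\begin{equation*}
    \zeta^\prime = K \zeta^T J , \qquad K = \begin{pmatrix} 0 & -\epsilon \\ 1 & 0 \end{pmatrix} , \qquad (H_\pm K)^T = - \epsilon H_\pm K .
\end{equation*}
If $Y$ has singular values $y_j$, the Hermitian matrices $H_\pm$ both have the eigenvalues $(1 + y_j^2)^{1/2} + y_j$ and $(1 + y_j^2)^{1/2} - y_j$. So $\Pi(H_\pm) \leq 2^{n_1} h_1^{1/2}$. Each of the two exponentials is a polynomial in the entries of $\zeta H_\pm \zeta^\prime$ times a bounded factor, and is therefore $O(h_1^{\kappa N/2})$. \qed

\medskip
In the new variables, $\STr(WZ) = O(1 + \Vert Y \Vert)$. Also,
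\begin{equation*}
    s + d_0 - \kappa N = (s - s_N) + d_1 - \epsilon .
\end{equation*}
Fact 5 and the estimates (\ref{eq:hua0}), (\ref{eq:hua1}) thus show that, for $F = 1$, $E$ and $\STr(WZ) E$, the integral
\begin{equation}\label{eq:Ihat}
    \widehat{I}_s[F] = \int_{M_1} dY \; \Phi_s[F](Y)
\end{equation}
converges absolutely as an integral over $M_0 \times M_1$ whenever
\begin{equation}\label{eq:half}
    \re s > \max \big( -\omega ,\; s_N - \tfrac14 \big) .
\end{equation}
The convergence is locally uniform, so $\widehat{I}_s[F]$ is holomorphic in $s$ and the sources. By Fact 4 it equals $I_s[F]$ for large $\re s$. It is therefore the continuation required in Fact 2.

\subsection{Normalization and conclusion}

We first prove the transformation in the new variables, where its range is larger.

\head{Theorem 2.} \textit{Let $N \geq N_\ast(n_0 - n_1)$. Then the integrals $\widehat{I}_{s_N}[1]$ and $\widehat{I}_{s_N}[E]$ defined by (\ref{eq:Phi}) and (\ref{eq:Ihat}) converge absolutely, $\widehat{I}_{s_N}[1] \neq 0$, and $\Omega = \widehat{I}_{s_N}[E] \big/ \widehat{I}_{s_N}[1]$.}

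\pf By (\ref{eq:ranges}), the half-plane (\ref{eq:half}) contains $s_N$. In view of Fact 2, we only have to show that $\widehat{I}_{s_N}[1] \neq 0$. This number is the product of two integrals of positive functions, over $x$ and over $Y$, and of $\dodd \, u^{s_N + \kappa(n_0+\epsilon)}$. Up to sign, the last factor is $b^2$ for type $A$ and $b$ for types $BD$ and $C$, where
\begin{equation*}
    b = \partial_{\alpha, \tilde\alpha} \Det^{p} (1 - \alpha \tilde\alpha) , \qquad p = N - n_0 + 2 n_1 - \epsilon .
\end{equation*}
The hypothesis and $N \geq 1$ imply $N \geq n_0 - n_1 + \epsilon$. So $p$ is an integer with $p \geq n_1$.

Let $G$ be an $n_1 \times p$ matrix of independent standard complex Gaussian variables. Since $\alpha$ and $\tilde\alpha$ are odd,
\begin{equation*}
    \Det^{p} (1 - \alpha \tilde\alpha) = \Det^{-p} (1 - \tilde\alpha \alpha) = \mathbb{E} \, \exp \Tr ( G G^\dagger \tilde\alpha \alpha ) .
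\end{equation*}
The Berezin integral is now Gaussian, and it gives $b = \pm\, \mathbb{E} \Det^{n_0} (G G^\dagger)$. This is nonzero because $G$ has rank $n_1$ almost surely. \qed

\medskip\noindent\textit{Proof of Theorem 1.} Let $N \geq N_\ast(n_0)$. Then Theorem 2 applies, and $s_N > d_1 - \omega$ by (\ref{eq:ranges}). By Fact 4, the inner integral in (\ref{eq:Is}) converges absolutely at $s = s_N$ and equals $\Phi_{s_N}[F](Y)$. For $F = 1$ and $F = E$, this function is absolutely integrable over $M_1$, with integral $\widehat{I}_{s_N}[F]$. Hence (\ref{eq:CF}) follows from Theorem 2. \qed

\head{Remark 3.} For $n_0 = n_1$, the hypothesis of Theorem 2 holds for every $N \geq 1$. In particular, the theorem covers $\mathrm{U}(1)$ phase averages with any number of supersymmetric flavors, without surface terms. The question of such an extension was raised in \cite{Z21}, where the case of Section \ref{sect:case} with $N = 1$ was solved by adding a surface integral. There is no conflict with the failure of the original formula found there, since Fact 4 identifies $I_{s_N}$ with $\widehat{I}_{s_N}$ only in the stable range. We make no claim for $N < N_\ast(n_0 - n_1)$.

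\end{document}
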